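\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\SPEX}{\operatorname{SPEX}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\title{The Fang--Lin conjecture fails for every $r$: The sharp gap between edge and spectral extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be edge-color-critical with $\chi(F)=r+1$. Fang and Lin conjectured that, among large non-$r$-partite $F$-free graphs, those of largest spectral radius have the most edges. Wu and Lu found a counterexample for $r=4$, in which the spectral-extremal graphs fall short by $n/4+O(1)$ edges. We disprove the conjecture for every $r\ge2$ and determine the largest possible shortfall. It is $\gamma_rn/r+O(1)$, where $\gamma_r=2r-3-\lceil\sqrt{r+1}\rceil$, increased by one when $r\in\{2,4,5,9\}$. Thus the shortfall is below $2n$ for every $F$ and all large $n$, the constant $2$ is best possible, and a linear shortfall occurs exactly when $r\ge3$. For $r=2$, every positive integer is the exact shortfall of a unicyclic forbidden graph.
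\medskip

\noindent\textbf{Keywords.} spectral radius; non-$r$-partite graph; color-critical graph; Tur\'an problem; list coloring.

\noindent\textbf{MSC 2020.} 05C35, 05C50, 05C15.
\end{abstract}

\section{Introduction}

Let $T_{n,r}$ be the Tur\'an graph, let $t_r(n)=e(T_{n,r})$, and let $\rho(G)$ be the adjacency spectral radius of a graph $G$. Call $F$ \emph{edge-color-critical} if $\chi(F-e)<\chi(F)$ for some edge $e$. If such a graph has $\chi(F)=r+1\ge3$ and $n$ is large, then among $n$-vertex $F$-free graphs, $T_{n,r}$ has both the most edges \cite{Simonovits} and the largest spectral radius \cite{Nikiforov2009}. More generally, Wang, Kang and Xue \cite{WangKangXue} showed that large spectral-extremal graphs are edge-extremal whenever the Tur\'an number is $t_r(n)+O(1)$.

Both problems can be posed again after all $r$-partite graphs are discarded. Let $\ex_{r+1}(n,F)$ be the largest number of edges in an $n$-vertex $F$-free graph $G$ with $\chi(G)>r$. Among these graphs, let $\EX_{r+1}(n,F)$ consist of those with the most edges and $\SPEX_{r+1}(n,F)$ of those with the largest spectral radius. For cliques, Brouwer \cite{Brouwer} solved the edge problem, and the spectral problem was solved by Lin, Ning and Wu \cite{LinNingWu} for $r=2$ and by Li and Peng \cite{LiPeng} in general. Simonovits \cite{SimonovitsAdditional} developed a general theory of the edge problem under chromatic conditions. A recent exact result, for even wheels, is due to Yuan, Liu and Zhou \cite{YuanLiuZhou}.

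Fang and Lin \cite{FangLin} conjectured that
\begin{equation}\label{eq:FL}
\SPEX_{r+1}(n,F)\subseteq\EX_{r+1}(n,F)
\end{equation}
whenever $F$ is edge-color-critical, $\chi(F)=r+1\ge3$ and $n$ is large. They verified this for a family of theta graphs. O and Wu \cite{OWu} proved it for a class of graphs containing all $K_{1,1,t_3,\ldots,t_{r+1}}$ with $t_i\ge2$. Wu and Lu \cite{WuLu} then disproved the conjecture for $r=4$. Their forbidden graph is the cone over the Mycielskian of a triangle, and its spectral-extremal graphs have $\ex_5(n,F)-n/4+O(1)$ edges. To our knowledge, this is the only counterexample so far. It leaves open whether \eqref{eq:FL} holds for other $r$, and how many edges a spectral-extremal graph can lose.

We answer both questions. For $r\ge2$, put
\[
\gamma_r=2r-3-\bigl\lceil\sqrt{r+1}\,\bigr\rceil+
\begin{cases}1&\text{if }r\in\{2,4,5,9\},\\0&\text{otherwise.}\end{cases}
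\]
The values $\gamma_2,\ldots,\gamma_{10}$ are $0,1,3,5,6,8,10,12,13$.

\begin{theorem}\label{thm:main}
Let $r\ge2$.
\begin{enumerate}
\item If $F$ is edge-color-critical with $\chi(F)=r+1$, then every $G\in\SPEX_{r+1}(n,F)$ satisfies
\[
e(G)\ge\ex_{r+1}(n,F)-\frac{\gamma_r}{r}\,n-O_F(1).
\]
\item There is an edge-color-critical graph $F$ with $\chi(F)=r+1$ such that, for all sufficiently large $n$, we have $\SPEX_{r+1}(n,F)\cap\EX_{r+1}(n,F)=\varnothing$, and every $G\in\SPEX_{r+1}(n,F)$ satisfies
\[
e(G)=\ex_{r+1}(n,F)-\frac{\gamma_r}{r}\,n+O(1).
\]
\end{enumerate}
\end{theorem}

Since $\gamma_r/r<2$ and $\gamma_r/r\to2$, the conjecture holds up to an error of $2n$ edges, and no smaller absolute constant works. For $r=4$ the worst loss is $3n/4+O(1)$, three times that in \cite{WuLu}. For $r=2$ the loss is bounded for each $F$, but no bound is uniform in $F$.

\begin{theorem}\label{thm:two}
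For $s\ge1$, attach pendant edges to a $5$-cycle so that its vertices have degrees $2$, $3s+4$, $3$, $2s+2$, $3s+4$ in cyclic order, and call the resulting graph $F_s$. For all sufficiently large $n$,
\[
\ex_3(n,F_s)=\lfloor(n-2)^2/4\rfloor+4s+5,
\]
while every graph in $\SPEX_3(n,F_s)$ has exactly $s$ fewer edges.
\end{theorem}

Our starting point is the method of Wu and Lu \cite{WuLu}. They describe an extremal graph by a bounded list-coloring obstruction attached to a complete multipartite core, and they observe that the edge loss is linear in the list sizes while the spectral loss is concave. We extend their reduction to every $F$, reusing their color certificate and their neighborhood replacement.

There are three further ingredients. First, we construct a single edge-color-critical graph that excludes a prescribed finite family of $r$-colorable obstructions and spares two chosen ones. Second, we bound the list sizes in an $(r+1)$-chromatic minimal obstruction from below. These are the obstructions that our construction cannot exclude, and they determine $\gamma_r$. Third, for $r=2$ the two first-order losses agree, and we separate the problems through a term of order $n^{-2}$ in the spectral radius.

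Section~\ref{sec:constructions} presents the competing constructions and the forbidden graphs. Section~\ref{sec:finite} contains the asymptotic expansions and the finite optimization. Section~\ref{sec:reduction} proves the reduction for arbitrary $F$, and Section~\ref{sec:proofs} deduces the two theorems.

\section{The competing constructions and the forbidden graphs}\label{sec:constructions}

Throughout, $k=r-1$ and $\phi(\delta)=\delta(2k-\delta)$. The function $\phi$ is concave and strictly increasing on $[0,k]$. Unless we are constructing it, $F$ denotes an edge-color-critical graph with $\chi(F)=r+1$.

\subsection{Templates}

A \emph{template} $T=(H,L)$ is a graph $H$ with nonempty lists $L(v)\subseteq[r]$ such that $H$ has no proper coloring from these lists. The \emph{defect} of $v$ is $\delta_v=|L(v)|-1$. The vertex is \emph{fixed} if $\delta_v=0$ and \emph{flexible} otherwise. Put
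\[
D(T)=\sum_{v}\delta_v,\qquad \Phi(T)=\sum_{v}\phi(\delta_v).
\]
A \emph{blow-up} of $T$ is obtained by adding a complete $r$-partite graph with nonempty classes $Q_1,\ldots,Q_r$, called the \emph{core}, and joining $v\in V(H)$ to all of $Q_i$ exactly when $i\notin L(v)$. Vertices of $Q_i$ receive the list $\{i\}$. The blow-up is \emph{balanced} if the class sizes differ by at most one.

Every blow-up is non-$r$-partite, because an $r$-coloring must give the classes $r$ distinct colors. We call $T$ \emph{$F$-free} if all its blow-ups are $F$-free. It suffices to test one blow-up whose classes have at least $|V(F)|$ vertices.

A \emph{subtemplate} is a subgraph of $H$ that, with the same lists, is still a template. A template is \emph{minimal} if it has no proper subtemplate. Subtemplates of $F$-free templates are $F$-free.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item In an $F$-free template, adjacent fixed vertices have different lists.
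\item A minimal template with $\Phi\le4k^2$ has at most $h_1:=4k^2(r+1)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Two adjacent vertices with the same singleton list form, with the core, a complete $r$-partite graph plus an edge. This contains $F$ when the core is large, which proves (i).

In a minimal template the ends of each edge have intersecting lists. Hence two adjacent fixed vertices would form the whole template. Otherwise every fixed vertex has a flexible neighbor. By minimality, a flexible vertex has at most one fixed neighbor of each color. There are at most $\Phi$ flexible vertices, and (ii) follows.
\end{proof}

We say that $T=(H,L)$ \emph{embeds} in a template $T'$ if, after permuting the colors of $T'$, some blow-up of $T'$ contains a copy of $H$ in which the list of the image of each $v$ is contained in $L(v)$.

\subsection{The edge-favored and spectral-favored constructions}\label{sec:AB}

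Let $\ell\ge2$, $M\ge1$ and $\delta_1,\ldots,\delta_\ell\in[k]$. Define the \emph{path template} $P_M(\delta_1,\ldots,\delta_\ell)$ as follows. Take a path $v_1\cdots v_\ell$ with $L(v_i)=[\delta_i+1]$, and attach these new fixed vertices:
\begin{itemize}[leftmargin=2.2em]
\item $M$ neighbors of $v_1$ with list $\{1\}$;
\item one neighbor of $v_\ell$, with list $\{2\}$ if $\ell$ is odd and $\{1\}$ if $\ell$ is even;
\item one neighbor of $v_i$ with list $\{c\}$, for each $i$ and each $3\le c\le\delta_i+1$.
\end{itemize}
Finally, join any two fixed vertices with different lists. A coloring would have to alternate $2,1,2,\ldots$ along the path, and it fails at $v_\ell$. So this is a template. Deleting any $v_i$ from a blow-up leaves a graph that is colorable from its lists.

\begin{lemma}\label{lem:path}
If $T=(H,L)$ embeds in $P=P_M(\delta_1,\ldots,\delta_\ell)$, then $D(T)\ge D(P)$ and $\Phi(T)\ge\Phi(P)$. If also $M=1$ and $\Phi(T)=\Phi(P)$, then no flexible vertex $v$ of $T$ has two neighbors with the same list $\{c\}\subseteq L(v)$.
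\end{lemma}

\begin{proof}
The copy of $H$ is not colorable from the smaller lists, so it contains every $v_i$. The preimage of $v_i$ has defect at least $\delta_i$, which gives both inequalities. If $\Phi(T)=\Phi(P)$, every flexible vertex of $T$ is mapped to some $v_i$ with the same list. When $M=1$, the vertex $v_i$ has at most one neighbor with list $\{c\}$ for each $c\in L(v_i)$.
\end{proof}

For $k\ge3$ put $\tau=\lceil\sqrt{k+2}\,\rceil$. Since $4k^2-1=(2k-1)(2k+1)$, we have
\begin{equation}\label{eq:gamma}
4k-\tau-\left\lceil\frac{4k^2-\tau^2}{2k-1}\right\rceil
=2k-1-\tau+\left\lfloor\frac{\tau^2-1}{2k-1}\right\rfloor=\gamma_r.
\end{equation}
Indeed, the last floor is $1$ for $k=3,4,8$ and $0$ for $k=5,6,7$. It is also $0$ for $k\ge9$, because then $\tau^2-1\le k+1+2\sqrt{k+1}<2k-1$.

For $k\ge2$ we now define two templates. The spectral-favored one is $B_M=P_M(\beta)$, where $\beta=(k-\tau,k,k,k)$ for $k\ge9$, and $\beta$ is given by the table below for $k\le8$. Put $\Phi_0=\Phi(B_M)$. The edge-favored one is $A=P_1(1,\ldots,1)$, with $\lceil\Phi_0/(2k-1)\rceil$ path vertices.
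\[
\begin{array}{c|ccccccc}
k&2&3&4&5&6&7&8\\\hline
\beta&(2,2)&(3,3,3)&(1,4,4,4)&(1,5,5,5)&(2,6,6,6)&(3,7,7,7)&(4,8,8,8)\\
\Phi_0&8&27&55&84&128&180&240\\
D(B_M)&4&9&13&16&20&24&28\\
D(A)&3&6&8&10&12&14&16
\end{array}
\]
For $k\ge9$ we have $\Phi_0=4k^2-\tau^2\le4k^2-k-2$. The table and \eqref{eq:gamma} give
\begin{equation}\label{eq:AB}
D(B_M)-D(A)=\gamma_r,\qquad \Phi(A)\ge\Phi_0,
\end{equation}
and the inequality is strict for $k\le3$.

\subsection{The forbidden graph for $r\ge3$}

The next construction uses color-forcing gadgets of a classical kind; compare M\"uller \cite{Muller}. An odd cycle selects one of several obstructions and switches it on.

\begin{proposition}\label{prop:realize}
Let $r\ge3$, $M\ge1$ and $h_0\ge2$. There is an edge-color-critical graph $F$ with $\chi(F)=r+1$ such that
\begin{enumerate}
\item $A$ and $B_M$ are $F$-free;
\item every $F$-free template $(H,L)$ with $|V(H)|\le h_0$ and $\chi(H)\le r$ embeds in $A$ or in $B_M$.
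\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_i=(H_i,L_i)$, $i\in[p]$, be all templates with at most $h_0$ vertices and $\chi(H_i)\le r$ that embed in neither $A$ nor $B_M$. By Lemma~\ref{lem:path}, one of them is a single edge with both lists $\{1\}$. Repeat entries so that $p\ge3$ is odd. Fix proper colorings $g_i:V(H_i)\to[r]$, which need not respect the lists. Let $m$ exceed the orders of $A$ and $B_M$.

Take disjoint independent sets $X_c$ and $W_{i,c}$ of size $m$, for $c\in[r]$ and $i\in[p]$. Add all edges between the following pairs of sets:
\begin{itemize}[leftmargin=2.2em]
\item $X_c$ and $X_{c'}$, for $c\ne c'$;
\item $W_{i,1}$ and $W_{i+1,1}$, with indices modulo $p$;
\item $W_{i,1}$ and $X_c$, for $c\ge4$;
\item for $c\ge2$, the set $W_{i,c}$ and each of $W_{i,1}$ and $X_{c'}$, $c'\notin\{1,c\}$.
\end{itemize}
Add disjoint copies of $H_1,\ldots,H_p$. For $v\in V(H_i)$ and $c\notin L_i(v)$, join $v$ to all of $W_{i,c}$ if $c=g_i(v)$, and to all of $X_c$ otherwise. This is the graph $F$.

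Choose one representative from each $X_c$ and each $W_{i,c}$. Suppose the representatives are properly $r$-colored, with color $c$ on that of $X_c$. Those of $W_{1,1},\ldots,W_{p,1}$ form an odd cycle colored from $\{1,2,3\}$, so one of them, say that of $W_{i,1}$, has color $1$. Then the representative of $W_{i,c}$ has color $c$ for every $c$. Therefore
\begin{equation}\label{eq:on}
\text{each $v\in V(H_i)$ is adjacent to a representative of each color outside $L_i(v)$.}
\end{equation}
As $H_i$ is not $L_i$-colorable, $\chi(F)>r$.

Suppose that $F$ lies in a blow-up of $A$ or $B_M$. By the choice of $m$, all representatives can be chosen in the core, whose classes color them properly. Permute the colors so that \eqref{eq:on} applies. A vertex with a neighbor in $Q_c$ does not have $c$ in its list. Hence $T_i$ embeds in $A$ or $B_M$, a contradiction. This proves (i).

Now fix any $i$ and color $F-V(H_i)$ as follows. Give $X_c$ and $W_{i,c}$ color $c$. Color the sets $W_{j,1}$, $j\ne i$, alternately $2$ and $3$ along the rest of the cycle. For $j\ne i$, give all $W_{j,c}$ with $c\ge2$ color $1$, and color $H_j$ by $g_j$. For $j\ne i$ no set $W_{j,c}$ has color $c$, so this coloring is proper. Every neighbor of $v\in V(H_i)$ outside $H_i$ has a color outside $L_i(v)$. Thus $F$ lies in a blow-up of $T_i$, which proves (ii).

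Taking the single edge as $T_i$ shows that $F$ becomes $r$-colorable after one edge is deleted. Hence $F$ is edge-color-critical with $\chi(F)=r+1$.
\end{proof}

\subsection{The forbidden graph for $r=2$}

Let $r=2$, $a=2s+2$ and $b=3s+3$. Write the cycle of $F_s$ as $w_0w_1w_2w_3w_4$, with degrees $2,b+1,3,a,b+1$. Clearly $F_s$ is edge-color-critical. In a blow-up, let $X$ and $Y$ be the sets of all vertices with lists $\{1\}$ and $\{2\}$, respectively.

\begin{proposition}\label{prop:two}
Every $F_s$-free template has at least two flexible vertices. Suppose that it has exactly two, $u_1$ and $u_2$. Then $X$ and $Y$ are independent and $u_1u_2$ is an edge. Up to symmetry, the other neighbors of $u_i$ form a nonempty set $U_i\subseteq X$, and $a_i=|U_i|$ satisfy $a_1\le a_2$ and
\begin{equation}\label{eq:pairs}
a_2\le a,\qquad\text{or}\qquad a_1=1\text{ and }a_2\le b.
\end{equation}
Adding the missing edges between $X$ and $Y$ preserves $F_s$-freeness. Both $(a_1,a_2)=(a,a)$ and $(a_1,a_2)=(1,b)$ occur in $F_s$-free templates.
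\end{proposition}

\begin{proof}
The sets $X,Y$ are independent by Lemma~\ref{lem:basic}. If a flexible vertex had neighbors in both, we could map $w_0$ to it, $w_1$ and $w_4$ to these neighbors, and the rest of $F_s$ into the core. So no flexible vertex has neighbors in both. As the blow-up is not bipartite, there are at least two flexible vertices. If there are exactly two, they are adjacent and both have neighbors on the same side, say $X$.

In a blow-up of this form every odd cycle contains $u_1u_2$. So a copy of $F_s$ maps some $w_jw_{j+1}$ to $u_1u_2$, and maps the other neighbors of these two vertices to disjoint subsets of $U_1$ and $U_2$. Conversely, any such partial map extends into a large core. Hence a large blow-up contains $F_s$ exactly when
\[
a_1\ge p,\quad a_2\ge q,\quad |U_1\cup U_2|\ge p+q
\]
for some ordering $(p,q)$ of one of the pairs $\{1,b\}$, $\{2,b\}$, $\{2,a-1\}$, $\{a-1,b\}$. This condition does not involve the edges between $X$ and $Y$.

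The pair $(1,b)$ shows that $a_2\le b$, and the pair $(2,a-1)$ shows that $a_1=1$ or $a_2\le a$. Finally, take $U_1\subseteq U_2$. If $(a_1,a_2)=(a,a)$, the condition fails because $p+q>a$ for every pair. If $(a_1,a_2)=(1,b)$, it would require $(p,q)=(1,b)$, but $|U_1\cup U_2|=b$.
\end{proof}

\section{Template estimates and finite optimization}\label{sec:finite}

\subsection{Edge and spectral expansions}

For a blow-up with $q_i=|Q_i|$ and $N=\sum_iq_i$, define the \emph{imbalance} $\omega\ge0$ by $\omega^2=\sum_i(q_i-N/r)^2$. For bounded $\omega$, the spectral formula below is \cite[Lemma~3.1]{WuLu}. We also need its dependence on $\omega$.

\begin{lemma}\label{lem:expansion}
Let $G$ be an $n$-vertex blow-up of a template $T$ of order at most $h$, with $\omega\le K\sqrt n$. For large $n$,
\begin{align*}
e(G)&=t_r(n)-\frac{D(T)}r\,n-\frac{\omega^2}2+O(1+\omega),\\
\rho(G)&=\frac kr\,n-\frac{\Phi(T)}{rk}-\Theta\Bigl(\frac{\omega^2}n\Bigr)+O\Bigl(\frac{1+\omega}n\Bigr).
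\end{align*}
A suitably scaled Perron vector has entry $1-\delta_v/k+O((1+\omega)/n)$ at each vertex $v$, where $\delta_v=0$ on the core. The implied constants depend only on $r$, $h$ and $K$.
\end{lemma}

\begin{proof}
Write $T=(H,L)$. The core has $kN^2/(2r)-\omega^2/2$ edges, and $v\in V(H)$ has $(k-\delta_v)N/r+O(\omega)$ neighbors in it. This gives the first formula. Write $\rho=\rho(G)=kN/r+\sigma$. Since $\rho\ge2e(G)/n$, we have $\sigma\ge-O(1)$.

A nonnegative eigenvector for $\rho$ is supported on the component containing the core, and it has a constant value $y_i$ on $Q_i$. Denote its entries on $H$ by $z_v$, and scale so that $\sum_iq_iy_i=N$. The eigenvalue equations on $H$ give $z_v=O(1)$. Those on the core read
\[
(\rho+q_i)y_i=N+b_i,\qquad b_i=\sum_{v:\,i\notin L(v)}z_v=O(1).
\]
Let $g(q)=q/(\rho+q)$. The scaling and Taylor's formula at $N/r$, where $g''=-\Theta(N^{-2})$, give
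\begin{equation}\label{eq:secular}
1=\sum_ig(q_i)\Bigl(1+\frac{b_i}N\Bigr),\qquad
\sum_ig(q_i)=\frac N{N+\sigma}-\Theta\Bigl(\frac{\omega^2}{N^2}\Bigr).
\end{equation}
In particular $\sigma\le O(1)$.

Put $\xi=(1+\omega)/N$. It follows that $y_i=1+O(\xi)$ and $g(q_i)=1/r+O(\xi)$. The equations on $H$ now give $z_v=(k-\delta_v)/k+O(\xi)$, so $\sum_ib_i=\sum_v(k-\delta_v)^2/k+O(\xi)$. Substitution in \eqref{eq:secular} yields
\[
\sigma=\frac1{rk}\sum_{v\in V(H)}(k-\delta_v)^2-\Theta(\omega^2/N)+O(\xi).
\]
The second formula follows from $N=n-|V(H)|$ and $k^2-(k-\delta)^2=\phi(\delta)$.
\end{proof}

\subsection{A universal upper bound}

Put $\Phi^+=2$ for $k=1$, $\Phi^+=11$ for $k=2$, and $\Phi^+=4k^2-k-2$ for $k\ge3$.

\begin{lemma}\label{lem:universal}
For every $F$ there is an $F$-free template $T$ with $\Phi(T)\le\Phi^+$.
\end{lemma}

\begin{proof}
If $K_{r+1}\subseteq F$, take a three-vertex path with lists $\{1\},\{1,2\},\{2\}$, as in Brouwer's construction \cite{Brouwer}. Here $\Phi=2k-1$. Each blow-up is the join of a triangle-free graph and an $(r-2)$-partite graph, so it is $K_{r+1}$-free.

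Suppose that $K_{r+1}\not\subseteq F$. We give lists to $H=K_{r+1}$ so that $H-e$ is colorable for every edge $e$. Then every non-$r$-partite subgraph of a blow-up contains $H$, so the template is $F$-free. For $k=1$ use the lists $\{1\},[2],[2]$, and for $k=2$ use $\{1\},[2],[3],[3]$. Both cases are immediate.

For $k\ge3$, name the vertices $s_1,\ldots,s_k,u,v$, and put $L(s_i)=\{i,r\}$ and $L(u)=L(v)=[k]$. Then $\Phi=k(2k-1)+2(k^2-1)=\Phi^+$. In the following colorings, each $s_l$ that is not mentioned has color $l$.
\begin{itemize}[leftmargin=2.2em]
\item For $e=s_is_j$, give $s_i,s_j$ color $r$, give $u$ color $i$, and give $v$ color $j$.
\item For $e=us_i$, choose $j\ne i$. Give $u$ color $i$, $v$ color $j$, and $s_j$ color $r$. The edge $vs_i$ is symmetric.
\item For $e=uv$, give $u,v$ color $1$ and $s_1$ color $r$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:optimize}
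If $\Phi(T)\le\Phi^+$, then $D(T)-\lceil\Phi(T)/(2k-1)\rceil\le\gamma_r$.
\end{lemma}

\begin{proof}
The left side equals $\lfloor\Sigma/(2k-1)\rfloor$, where $\Sigma=\sum_v\delta_v(\delta_v-1)$. For $k=1$ we have $\Sigma=0$. For $k=2$ at most two defects equal $2$, so $\Sigma\le4$.

Let $k\ge3$. Replacing two defects $1\le\delta\le\delta'\le k-1$ by $\delta-1,\delta'+1$ lowers $\Phi$ and raises $\Sigma$. We may therefore assume that at most one defect lies strictly between $0$ and $k$. At most three defects equal $k$. If three do, the remaining defect $\delta$ satisfies $(k-\delta)^2\ge k+2$, so $\delta\le k-\tau$. Hence $\Sigma$ is at most its value at $(k,k,k,k-\tau)$, and \eqref{eq:gamma} finishes the proof.
\end{proof}

\subsection{Critical templates}

Call a minimal template $(H,L)$ \emph{critical} if $\chi(H)>r$. Equivalently, $\chi(H)>r$, the graph $H$ has no isolated vertices, and $H-e$ is $L$-colorable for every edge $e$. We call an $L$-coloring of $H-e$ an \emph{$e$-coloring}. Proposition~\ref{prop:realize} says nothing about critical templates, so we must show that they are expensive. For a color $c$, put $N_c=\{v:c\in L(v)\}$.

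\begin{lemma}\label{lem:critical}
Let $(H,L)$ be critical.
\begin{enumerate}
\item In a $uv$-coloring, $u$ and $v$ have the same color, and every other color appears on a neighbor of $u$. In particular, all degrees are at least $r$, and adjacent vertices have intersecting lists.
\item Every $N_c$ has at least two elements. If it has exactly two, each is adjacent to all other vertices of $H$.
\item If $c\ne c'$ and $|N_c|=|N_{c'}|=2$, then $N_c\cap N_{c'}=\varnothing$. At most $(r+1)/2$ colors have $|N_c|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, then the given coloring, possibly after recoloring $u$ without regard to its list, would be a proper $r$-coloring of $H$.

By (i), $N_c\ne\varnothing$. If $N_c=\{u\}$, then a $uv$-coloring could not use $c$, contrary to (i). Suppose that $N_c=\{u,v\}$, and let $x$ be another vertex. Applying (i) to an edge at $x$ shows that $x$ has a neighbor in $N_c$, say $u$. In an $xu$-coloring the color $c$ can only be on $v$. So $v$ is adjacent to both $x$ and $u$. This proves (ii).

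Suppose that $N_c=\{u,v\}$ and $N_{c'}=\{u,v'\}$. Put $x=v'$ if $v'\ne v$, and otherwise take any $x\notin N_c$. By (ii), $vx$ is an edge. In a $vx$-coloring the common color of $v$ and $x$ is neither $c$ nor $c'$. Both of these colors must then be on $u$, which is impossible. Finally, the two-element sets $N_c$ together form a clique. It has at most $r+1$ vertices, because $H-e$ is $r$-colorable.
\end{proof}

We use the following consequence of convexity twice. If $n_0,\ldots,n_\delta\ge p>0$ and $\sum_jn_j\ge p\delta+z$ with $z>0$, then
\begin{equation}\label{eq:convex}
\sum_{j}\frac1{n_j}\le\frac\delta p+\frac1z.
\end{equation}

\begin{lemma}\label{lem:key}
If a critical template has no fixed vertex, then $\sum_{v\ne a}\delta_v\ge2r-3$ for every vertex $a$.
\end{lemma}

\begin{proof}
Let $D'=\sum_{v\ne a}\delta_v$. We use induction on $r$, the case $r=2$ being trivial. Let $r\ge3$ and put $n_c=|N_c\setminus\{a\}|$.

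Suppose first that every $n_c\ge2$. A vertex $v\ne a$ shares a color with each of its at least $k$ neighbors other than $a$. Hence $\sum_{c\in L(v)}(n_c-1)\ge k$. By \eqref{eq:convex} and $1\le\delta_v\le k$,
\[
\sum_{c\in L(v)}\frac1{n_c}\le\frac{\delta_v}2+\frac1{k+1-\delta_v}\le\delta_v\Bigl(\frac12+\frac1k\Bigr).
\]
Summed over $v\ne a$, the left side equals $r$. Thus $D'\ge2k(k+1)/(k+2)>2k-2$, as required.

Otherwise $N_c=\{a,x\}$ for some color $c$ and vertex $x$. By Lemma~\ref{lem:critical}, both $a$ and $x$ are adjacent to all other vertices, and $n_b\ge2$ for all $b\ne c$. If $L(x)=\{c,c'\}$, then every vertex other than $a$ has $c'$ in its list. Consequently
\[
D'=\sum_{b\ne c'}n_b\ge1+2(r-2).
\]

It remains to consider $\delta_x\ge2$. Delete $x$, and give $a$ the list $[r]\setminus\{c\}$. We claim that the result is critical for these $r-1$ colors. It has chromatic number at least $r$ and no isolated vertices. For an edge $e$ of $H-x$, an $e$-coloring of $H$ uses $c$ on exactly one of $a,x$. If $c$ is on $x$, restrict the coloring. If $c$ is on $a$, first give $a$ the color of $x$, which appears nowhere else. This proves the claim. By induction, $D'-\delta_x\ge2r-5$.
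\end{proof}

\begin{proposition}\label{prop:critical}
A critical template has $\Phi\ge9$ if $k=2$, has $\Phi\ge4k^2-2k$ if $k\ge3$, and has $\Phi\ge4k^2-k-2$ if $k\ge9$. In particular, $\Phi\ge\Phi_0$ for all $k\ge2$, with strict inequality for $k\le3$.
\end{proposition}

\begin{proof}
The last sentence follows from the values of $\Phi_0$ in Section~\ref{sec:AB}. Let $h=|V(H)|\ge k+2$. By minimality, fixed vertices are pairwise nonadjacent. So there are at least $r$ flexible vertices, which settles $k=2$. Assume that $k\ge3$.

\smallskip
\emph{Case 1: some vertex $s$ is fixed, say $L(s)=\{1\}$.} It suffices to prove $\Phi\ge4k^2-6$. If all neighbors of $s$ have defect at least $2$, then $\Phi\ge(k+1)\phi(2)=4k^2-4$. So assume that a neighbor $w$ has list $\{1,2\}$.

For $u\notin\{s,w\}$, let $\nu_u$ be the number of neighbors of $u$ in $\{s,w\}$. Then $\sum_u\nu_u\ge2k$. If $u$ is adjacent to $s$, then $1\in L(u)$. If $u$ is adjacent to $w$, then $2\in L(u)$, since $w$ has color $2$ in a $uw$-coloring. Besides these $\nu_u$ colors, $L(u)$ contains another one, because $H[\{s,w,u\}]$ is colorable. Hence $\delta_u\ge\nu_u$. Note that $\phi(\nu_u)\ge(2k-2)\nu_u$.

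If $\delta_u>\nu_u$ for some $u$, then $\phi(\delta_u)\ge\phi(\nu_u)+2k-5$, and
\[
\Phi\ge(2k-1)+2k(2k-2)+(2k-5)=4k^2-6.
\]
Otherwise each neighbor of $s$ has at most one color outside $\{1,2\}$. Lemma~\ref{lem:critical}(i), applied to the edges at $s$, shows that each of these $k-1$ colors lies in the lists of at least two neighbors of $s$. Thus $s$ has at least $2k-2\ge k+1$ neighbors other than $w$. Then $\sum_u\nu_u\ge2k+1$, and $\Phi\ge(2k-1)+(2k+1)(2k-2)=4k^2-3$.

\smallskip
In the remaining cases no vertex is fixed. Let $\Delta$ be the largest defect. Lemma~\ref{lem:key} gives $D\ge2k-1+\Delta$.

\smallskip
\emph{Case 2: $\Delta\ge3$.} For $1\le\delta\le j$, the inequality $(\delta-1)(j-\delta)\ge0$ can be written as
\begin{equation}\label{eq:chord}
\phi(\delta)\ge j+\delta(2k-1-j).
\end{equation}
If $\Delta\le k-1$, take $j=\Delta$ to obtain
\[
\Phi\ge(k+2)\Delta+(2k-1)^2-\Delta^2=(2k-1)^2+\Delta(k+2-\Delta)\ge4k^2-k-2.
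\]
If two vertices have defect $k$, then $\Phi\ge2k^2+k(2k-1)=4k^2-k$. If exactly one does, apply \eqref{eq:chord} with $j=k-1$ to all the others. By Lemma~\ref{lem:key},
\[
\Phi\ge k^2+(k+1)(k-1)+k(2k-1)=4k^2-k-1.
\]

\smallskip
\emph{Case 3: $\Delta\le2$.} Let $y=2h-D$ be the number of vertices of defect $1$, so that $\Phi=(2k-2)D+y$. If $D\ge2k+2$, then $\Phi\ge4k^2-4$. If $D=2k$, then $\Delta=1$, $h=2k$ and $\Phi=4k^2-2k$. If $D=2k+1$, then $y\ge3$ and $\Phi=4k^2-2k-2+y$. This proves $\Phi\ge4k^2-2k$.

Now let $k\ge9$, and suppose that $\Phi<4k^2-k-2$. Then either $D=h=2k$, or $D=2k+1$ and $y<k$. In the second situation $h\le3k/2$.

Let $m$ be the number of colors with $|N_c|=2$, and put $n_c=\max\{|N_c|,3\}$. Every vertex $v$ satisfies $\sum_{c\in L(v)}(n_c-1)\ge k+1$. Apply \eqref{eq:convex} with $p=3$ and sum over $v$:
\[
k+1-\frac m3=\sum_v\sum_{c\in L(v)}\frac1{n_c}\le\frac D3+\sum_v\frac1{k+2-2\delta_v}.
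\]
In the first situation the last sum equals $2$. In the second it is at most $3k/(2k-4)<2$. Either way, the integer $m$ is at least $k-3$. But $2m\le k+2$ by Lemma~\ref{lem:critical}(iii), which contradicts $k\ge9$.
\end{proof}

\section{Global reduction for an arbitrary forbidden graph}\label{sec:reduction}

In this section $f=|V(F)|$, all implied constants depend only on $F$, and $n$ is sufficiently large. We quote the following results. The first three concern $F$-free graphs $G'$ of sufficiently large order $n'$.
\begin{enumerate}[label=(\alph*)]
\item Simonovits \cite{Simonovits}: $e(G')\le t_r(n')$.
\item Nikiforov \cite{Nikiforov2009}: $\rho(G')\le kn'/r$.
\item Erd\H os and Simonovits \cite{ErdosSimonovits}, see also \cite[Theorem~A.1]{HoshenSamotij}: there is $\varepsilon=\varepsilon(F)>0$ such that $G'$ is $r$-partite if its minimum degree is at least $(k/r-\varepsilon)n'$.
\item Nikiforov \cite{Nikiforov2002}: every $K_{r+1}$-free graph $G'$ satisfies $\rho(G')^2\le2ke(G')/r$.
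\end{enumerate}
Let $G$ belong to $\EX_{r+1}(n,F)$ (the \emph{edge case}) or to $\SPEX_{r+1}(n,F)$ (the \emph{spectral case}), and write $V=V(G)$. By Lemmas~\ref{lem:expansion} and~\ref{lem:universal}, we have $e(G)\ge t_r(n)-O(n)$ in the edge case and $\rho(G)\ge kn/r-O(1)$ in the spectral case.

\subsection{An $r$-partite subgraph and a color certificate}

The deletion of vertices with small Perron entries in the next proof is a method of Nikiforov \cite{Nikiforov2008}.

\begin{lemma}\label{lem:delete}
There is a set $S$ of $O(1)$ vertices such that $G-S$ is $r$-partite and has $t_r(n)-O(n)$ edges.
\end{lemma}

\begin{proof}
We delete vertices one at a time. Let $G'$ be the current graph and $n'$ its order. In the edge case, delete a vertex of degree less than $(k/r-\varepsilon)n'$ as long as one exists. Each step raises $e(G')-t_r(n')$ by at least $\varepsilon n'-1$. By (a) there are $O(1)$ steps, and by (c) the final graph is $r$-partite.

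In the spectral case, fix a small $\eta>0$. Let $x$ be a nonnegative unit eigenvector for $\rho(G')$, and delete a vertex $v$ with $x_v^2<(1-\eta)/n'$ as long as one exists. The Rayleigh principle and (b) give
\[
\rho(G')-\rho(G'-v)\le\rho(G')\frac{x_v^2}{1-x_v^2}\le\frac kr-\frac\eta4.
\]
Each step thus raises $\rho(G')-kn'/r$ by at least $\eta/4$. By (b) there are $O(1)$ steps, and the final graph has $\rho(G')\ge kn'/r-O(1)$. For a vertex $v$ of degree $d$ in that graph, the Cauchy--Schwarz inequality gives
\[
\rho(G')^2\,\frac{1-\eta}{n'}\le d\sum_{u\in N(v)}x_u^2
\le d\Bigl(1-(n'-d)\frac{1-\eta}{n'}\Bigr)\le d\Bigl(\frac d{n'}+\eta\Bigr).
\]
If $\eta$ is small enough, this forces $d\ge(k/r-\varepsilon)n'$. So $G'$ is $r$-partite by (c), and (d) gives the edge count.
\end{proof}

The next lemma adapts the bounded color certificate of \cite{WuLu}.

\begin{lemma}\label{lem:certificate}
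There is a partition $V=J\cup P_1\cup\cdots\cup P_r$ with $|J|=O(1)$ and $\chi(G[J])>r$, in which each $P_i$ is independent and has $n/r+O(\sqrt n)$ vertices. Only $O(n)$ edges between different parts $P_i$ are missing, and $V\setminus J$ lies in one component of $G$.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_r$ be the color classes of $G-S$. The edge count in Lemma~\ref{lem:delete} gives their sizes and the bound on missing edges. Move into $S$ the $O(1)$ vertices that have more than $n/(10r^2)$ nonneighbors in the other parts. Now any $r$ vertices outside $S\cup P_i$ have a common neighbor in $P_i$. In particular, $G-S$ is connected, and it contains a clique $a_1\cdots a_r$ with $a_i\in P_i$.

Whenever $s\in S$ has a neighbor in $P_i$, select one such neighbor $w$. For each $j\ne i$, also select $w_j\in P_j$ adjacent to $w$ and to all $a_l$ with $l\ne j$. Let $J$ consist of $S$, the clique and all selected vertices.

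Suppose that $G[J]$ has a proper $r$-coloring, with $a_i$ colored $i$. Each $w_j$ then has color $j$, so the corresponding $w\in P_i$ has color $i$. Hence a vertex of $S$ with color $i$ has no neighbor in $P_i$. Keeping the colors on $S$ and giving $P_i$ color $i$ would color $G$ properly, a contradiction. Finally, replace each $P_i$ by $P_i\setminus J$.
\end{proof}

\subsection{Neighborhood replacements and twin classes}

We now use symmetrization, following Zykov \cite{Zykov} and Wu and Lu \cite{WuLu}. In the edge case, let $x$ be the all-ones vector. In the spectral case, let $x$ be a nonnegative eigenvector for $\rho=\rho(G)$ with largest entry $1$. It is positive outside $J$, since the other components have bounded order. Write $x(U)=\sum_{u\in U}x_u$.

Call a graph on $V$ \emph{admissible} if it is $F$-free and agrees with $G$ on $J$. Such a graph is non-$r$-partite. By extremality, no admissible graph has a larger sum of $x_ux_v$ over its edges $uv$ than $G$ has.

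\begin{lemma}\label{lem:missing}
There is a constant $K$ such that every $v\in P_i$ has at most $K$ nonneighbors in $\bigcup_{j\ne i}P_j$.
\end{lemma}

\begin{proof}
By averaging, choose a set $Z\subseteq P_i$ of $f$ vertices, each with $O(1)$ nonneighbors outside $P_i$. Their common neighborhood $R$ consists of all but $O(1)$ vertices of $V\setminus P_i$.

Replace $N(v)$ by $R$. If $v\in Z$, no edge is added. If $v\notin Z$, then in any new copy of $F$ an unused vertex of $Z$ could take the place of $v$. So the new graph is admissible, and
\begin{equation}\label{eq:weight}
x(N(v))\ge x(R)\ge x(V\setminus P_i)-O(1).
\end{equation}
Thus the nonneighbors of $v$ outside $P_i$ have total weight $O(1)$. This settles the edge case.

In the spectral case, $x(V)\ge\rho$ and $\rho\,x(P_i)\le|P_i|\,x(V\setminus P_i)\le2\rho\,x(V\setminus P_i)$. Hence $x(V\setminus P_i)\ge\rho/3$. Now \eqref{eq:weight} gives $x_v\ge1/4$ for every $v\notin J$, so the weight bound also bounds the number of nonneighbors.
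\end{proof}

\begin{theorem}\label{thm:reduction}
For sufficiently large $n$, every graph in $\SPEX_{r+1}(n,F)$, and at least one graph in $\EX_{r+1}(n,F)$, is a blow-up with imbalance $O(1)$ of an $F$-free template of order $O(1)$.
\end{theorem}

\begin{proof}
Divide each $P_i$ into \emph{types} according to the neighborhood in $J$. Call a type \emph{large} if it has more than $f(K+1)$ vertices. Only $O(1)$ vertices lie outside the large types.

We claim that a vertex $u\in P_i$ of large type is adjacent to every $v\in P_j$, $j\ne i$. Otherwise $G+uv$ is not admissible, so it contains a copy of $F$ through $uv$. By Lemma~\ref{lem:missing}, some vertex of the type of $u$ lies outside this copy and is adjacent to all neighbors of $u$ in the copy, including $v$. Substituting it for $u$ gives $F\subseteq G$, a contradiction. Hence all vertices of a large type have the same neighborhood.

Suppose that $u,v\in P_i$ have different large types, with $x(N(u))\ge x(N(v))$. Giving the neighborhood $N(u)$ to any vertices of the type of $v$ produces an admissible graph, because the type of $u$ already has more than $f$ vertices.

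In the spectral case, make this change at $v$ alone. The Rayleigh quotient of $x$ does not decrease, so by extremality $x$ is an eigenvector of the new graph for $\rho$. But the eigenvalue equation at a vertex of $N(u)\triangle N(v)$ has changed by $x_v>0$, a contradiction. In the edge case, make the change on the whole type of $v$. No edges are lost in total, and we repeat this as long as possible.

Each $P_i$ now contains exactly one large type $Q_i$. Let $H=G-\bigcup_iQ_i$, and let $L(v)$ be the set of $i$ such that $v$ has no neighbor in $Q_i$. No list is empty, since a vertex joined to the whole core would give a copy of $F$. As $\chi(G)>r$, the pair $(H,L)$ is an $F$-free template of bounded order, and $G$ is a blow-up of it with $\omega=O(\sqrt n)$.

Finally, compare $G$ with a balanced blow-up of the same template. In both cases Lemma~\ref{lem:expansion} and extremality give $\omega^2=O(1+\omega)$, so $\omega=O(1)$.
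\end{proof}

Let $D_F$ and $\Phi_F$ be the minima of $D$ and $\Phi$ over all $F$-free templates. Theorem~\ref{thm:reduction} and Lemma~\ref{lem:expansion} give the following corollary at once. A linear correction term for the edge problem goes back to Simonovits \cite{SimonovitsAdditional}.

\begin{corollary}\label{cor:values}
We have $\ex_{r+1}(n,F)=t_r(n)-D_Fn/r+O(1)$. For large $n$, the template $T$ of any $G\in\SPEX_{r+1}(n,F)$ given by Theorem~\ref{thm:reduction} satisfies $\Phi(T)=\Phi_F$, and
\[
\rho(G)=\frac kr\,n-\frac{\Phi_F}{rk}+O(n^{-1}),\qquad
\ex_{r+1}(n,F)-e(G)=\frac{D(T)-D_F}r\,n+O(1).
\]
\end{corollary}

\section{Proofs of the main theorems and concluding remarks}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:two}}

For $r=2$, both $D$ and $\Phi$ count the flexible vertices. By Proposition~\ref{prop:two} and Theorem~\ref{thm:reduction}, every spectral-extremal graph and some edge-extremal graph have the form described in that proposition. By extremality, $X$ is complete to $Y$. Such a graph $G$ has
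\[
e(G)=|X||Y|+1+a_1+a_2,\qquad |X|+|Y|=n-2.
\]
Subject to \eqref{eq:pairs}, the maximum of $a_1+a_2$ is $2a=4s+4$. This gives the value of $\ex_3(n,F_s)$.

For the spectral problem we may assume that $|X|-|Y|=O(1)$. Let $x$ be the Perron vector of $G$, scaled as in Lemma~\ref{lem:expansion}. It equals $1+O(n^{-1})$ on $X\cup Y$ and $O(n^{-1})$ at $u_1,u_2$. The eigenvalue equation at $u_i$ then gives $x_{u_i}=2a_i/n+O(n^{-2})$.

Let $y$ be the Perron vector of $G[X\cup Y]$, scaled to have entries $1+O(n^{-1})$ and extended by zero. Comparing the eigenvalue equations of $x$ and $y$ gives
\[
\bigl(\rho(G)-\sqrt{|X||Y|}\bigr)\,x^{\mathsf T}y=x_{u_1}\,y(U_1)+x_{u_2}\,y(U_2).
\]
Since $x^{\mathsf T}y=n+O(1)$, we obtain
\[
\rho(G)=\sqrt{|X||Y|}+\frac{2(a_1^2+a_2^2)}{n^2}+O(n^{-3}).
\]
Different values of $|X||Y|$ give square roots at least $1/n$ apart. So a spectral-extremal graph has $|X||Y|=\lfloor(n-2)^2/4\rfloor$ and maximizes $a_1^2+a_2^2$. As $1+b^2=1+9(s+1)^2>8(s+1)^2=2a^2$, it has $(a_1,a_2)=(1,b)$. Its edge count is therefore $\lfloor(n-2)^2/4\rfloor+3s+5$.\qed

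\subsection{Proof of Theorem~\ref{thm:main}}

\emph{The upper bound.} Let $T$ be the template of a spectral-extremal graph. Corollary~\ref{cor:values} and Lemma~\ref{lem:universal} give $\Phi(T)=\Phi_F\le\Phi^+$. Since $\phi(\delta)\le(2k-1)\delta$, we have $D_F\ge\lceil\Phi_F/(2k-1)\rceil$. Lemma~\ref{lem:optimize} now gives $D(T)-D_F\le\gamma_r$, and (i) follows from Corollary~\ref{cor:values}.

\smallskip
For $r=2$, part (ii) follows from Theorem~\ref{thm:two}. Assume from now on that $r\ge3$.

\smallskip
\emph{The choice of $M$ and $F$.} The parameter $M$ serves to break ties in $\Phi$. If $k\le3$, take $M=1$. Let $k\ge4$, and put
\[
h_2=4k^2\bigl(1+r(h_1+1)\bigr),\qquad \rho_0=\frac kr\,n-\frac{\Phi_0}{rk}.
\]
By Lemma~\ref{lem:expansion}, there is a constant $C$, depending only on $r$, for which the following two statements hold when $n$ is large. First, every $n$-vertex blow-up with $\omega\le\sqrt n$ of a template with $\Phi=\Phi_0$ and at most $h_2$ vertices has spectral radius at most $\rho_0+C/n$. Second, a balanced $n$-vertex blow-up of $B_1$ has spectral radius at least $\rho_0-C/n$.

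In the latter graph, add $M-1$ edges from $v_1$ to $Q_1$. The result is a blow-up of $B_M$. The defect of $v_1$ is at most $k-1$, so its Perron entry is at least $1/k-o(1)$. The new edges therefore raise the Rayleigh quotient by at least $(2(M-1)/k-o(1))/n$. Fix $M>Ck+1$. Then, for all large $n$,
\begin{equation}\label{eq:tie}
\text{some $n$-vertex blow-up of $B_M$ has spectral radius greater than $\rho_0+C/n$.}
\end{equation}

For every $k\ge2$, let $F$ be given by Proposition~\ref{prop:realize}, with this $M$ and with $h_0=h_1+3$. Then $D_F\le D(A)$ and $\Phi_F\le\Phi_0$.

\smallskip
\emph{The spectral-extremal graphs.} Let $G\in\SPEX_{r+1}(n,F)$ have template $T=(H,L)$, so that $\Phi(T)\le\Phi_0$. We show that $D(T)\ge D(B_M)$. By \eqref{eq:AB} this gives $D(T)-D_F\ge\gamma_r>0$. Part (ii) then follows from Corollary~\ref{cor:values} and part (i).

Suppose that $D(T)<D(B_M)$. By Lemma~\ref{lem:path}, no subtemplate of $T$ embeds in $B_M$. Hence Proposition~\ref{prop:realize} shows that
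\begin{equation}\label{eq:inA}
\text{every subtemplate of $T$ with $\chi\le r$ and at most $h_0$ vertices embeds in $A$.}
\end{equation}
A minimal subtemplate of $T$ has at most $h_1$ vertices, so it is critical or it embeds in $A$. Proposition~\ref{prop:critical} in the first case, and Lemma~\ref{lem:path} with \eqref{eq:AB} in the second, give $\Phi(T)\ge\Phi_0$. The inequality is strict for $k\le3$, which is a contradiction. Thus $k\ge4$ and $\Phi(T)=\Phi_0$.

We claim that, for each flexible vertex $v$ and each $c\in L(v)$, at most $h_1+1$ neighbors of $v$ have list $\{c\}$. Suppose otherwise, and obtain $L'$ from $L$ by removing $c$ from $L(v)$. Then $(H,L')$ is a template with $\Phi<\Phi_0$. Let $(H',L')$ be a minimal subtemplate of it. It has at most $h_1$ vertices, and $\chi(H')\le r$ by Proposition~\ref{prop:critical}.

Add $v$ to $H'$ if it is absent. Then add, as pendant vertices at $v$, two neighbors of $v$ with list $\{c\}$ that lie outside $H'$. With the original lists $L$, this gives a subtemplate $T'$ of $T$ with $\chi\le r$ and at most $h_0$ vertices. By \eqref{eq:inA} it embeds in $A$, so
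\[
\Phi_0\le\Phi(A)\le\Phi(T')\le\Phi(T)=\Phi_0.
\]
The two pendant vertices contradict the equality case of Lemma~\ref{lem:path}. This proves the claim.

Let $H^*$ be the subgraph of $H$ induced by the flexible vertices $v$ and their fixed neighbors whose lists are contained in $L(v)$. By the claim, $H^*$ has at most $h_2$ vertices. Consider any other vertex of $H$, with list $\{c\}$. By the definition of $H^*$ and Lemma~\ref{lem:basic}(i), none of its neighbors has $c$ in its list, so it can be moved into $Q_c$. Therefore $G$ is a spanning subgraph of a blow-up of $(H^*,L)$, with $\omega=O_F(1)\le\sqrt n$. It follows that $\rho(G)\le\rho_0+C/n$. Since $B_M$ is $F$-free, this contradicts \eqref{eq:tie} and the extremality of $G$.\qed

\subsection{Concluding remarks}

Corollary~\ref{cor:values} gives a sufficient condition for \eqref{eq:FL} to hold up to $O(1)$ edges: every $F$-free template that minimizes $\Phi$ also minimizes $D$. This is automatic for $r=2$. It also holds whenever $K_{r+1}\subseteq F$, since then $D_F=1$ and $\Phi_F=2k-1$. A linear gap therefore requires both $r\ge3$ and $K_{r+1}\not\subseteq F$.

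We have not characterized the graphs $F$ for which \eqref{eq:FL} holds exactly. Theorem~\ref{thm:two} shows that this depends on more than the first-order quantities $D$ and $\Phi$. Also, the graphs of Proposition~\ref{prop:realize} are large, and it would be interesting to find small forbidden graphs that attain $\gamma_r$.

\end{document}
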